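# Critical lattice depth for a singly quantized vortex in a trapped Bose-Einstein condensate: instability in a 1-D lattice and nonlinear stability in a 2-D lattice

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the stability of a singly quantized vortex lying on a maximum of a 1-D or 2-D optical lattice at the centre of a harmonic trap. The results are proved for the full two-dimensional Gross-Pitaevskii equation, with all normal modes included. They hold in the Thomas-Fermi regime, for lattice periods long compared with the healing length and depths that do not fragment the cloud. Both lattices have the critical depth

$$V_c=\frac{(\hbar\omega_\perp)^2}{2E_{rec}}\,\frac{\ln(2\mu_{2D}/\hbar\omega_\perp)}{\ln(\mu_{2D}/E_{rec})},$$

up to a relative error of order $1/\ln(\mu_{2D}/E_{rec})$. In a 1-D lattice the vortex is linearly stable below $V_c$, and linearly and nonlinearly unstable above it. In a 2-D lattice it is linearly stable throughout, and above $V_c$ it is nonlinearly stable for all times without rotation. We also obtain the precession frequencies and the growth rate.

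A vortex at the centre of a non-rotating harmonic trap lowers its energy by moving outwards, whereas a maximum of an optical lattice attracts it. Bhattacherjee, Morsch and Arimondo [1] studied such a vortex with a trial function containing the positions of the vortex and of the cloud. They concluded that stability requires a minimum lattice depth, which falls with the interaction strength and is larger in a 2-D lattice than in a 1-D one. Kevrekidis et al. [2] used simulations and a different trial function. Law et al. [3] later computed the Bogoliubov spectrum in a 2-D lattice and found a vortex on a maximum to be stable at every depth examined. Without a lattice, stability has been checked numerically over a wide range of chemical potentials [4], and rigorous eigenvalue counts are available near the non-interacting limit [5]. For large clouds there are approximate expressions for the energy of a displaced vortex in the trap [6] and in a lattice [7], and their sum suggests the form of $V_c$. Such energies do not settle stability, since the negative-energy mode of the vortex may resonate with other modes. The rigorous law of vortex motion of Ref. [8] is an asymptotic statement on finite time intervals and does not settle it either. Here we control all the modes, including those at the edge of the cloud. To our knowledge this gives the first proof of a critical depth, and the first proof, in the regime considered, of the stability observed in Ref. [3].

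We measure lengths in units of $a_\perp=\sqrt{\hbar/m\omega_\perp}$, energies in units of $\hbar\omega_\perp/2$ and time in units of $2/\omega_\perp$. With the coupling constant absorbed in the wave function, the condensate obeys

$$i\partial_t\phi=(-\Delta+V+|\phi|^2-\mu)\phi,\qquad V=r^2+V_1\cos^2\kappa x_1+V_2\cos^2\kappa x_2 . \tag{1}$$

Here $\mu=2\mu_{2D}/\hbar\omega_\perp$, the lattice period is $d=\pi a_\perp/\kappa$, and the recoil energy is $\kappa^2$. The 1-D lattice has $(V_1,V_2)=(V_0,0)$ and the 2-D lattice has $V_1=V_2=V_0$, with $V_0\ge0$. The cloud has radius $R=\sqrt\mu$ and healing length $1/R$. Our only assumptions are

$$\kappa\ge1,\qquad \varepsilon:=\kappa(1+V_0)/R\le\varepsilon_0, \tag{2}$$

where $\varepsilon_0$ is a sufficiently small absolute constant. Thus the period is long compared with the healing length, and the lattice force is weak compared with the trap force at the edge. We put

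$$\ell=\ln(R/\kappa),\qquad V_c=\frac{\ln\mu}{\kappa^2\ell},\qquad \Lambda_j=1+\kappa^2V_j . \tag{3}$$

This $V_c$ is the depth given in the abstract. Constants in $O(\cdot)$ and $\lesssim$ are independent of $\mu,\kappa,V_0$, and $o(1)$ refers to $\varepsilon\to0$. For complex numbers we write $a\cdot b=\mathrm{Re}\,\bar ab$.

Equation (1) is globally well posed in $\Sigma=\{\phi\in H^1:r\phi\in L^2\}$ and conserves

$$\mathcal E[\phi]=\int|\nabla\phi|^2+(V-\mu)|\phi|^2+\tfrac12|\phi|^4$$

[9]. We define the vortex $\psi=u+iv$ by minimizing $\mathcal E$ over real $u$, odd in $x_1$ and even in $x_2$, and real $v$ with the opposite parities. We may take $u,v\ge0$ in the first quadrant.

The operator $L=-\Delta+V-\mu+|\psi|^2$ is nonnegative in both parity classes. Indeed, a nonzero component is a positive zero mode in its half-plane, and for a zero component nonnegativity follows from minimality. Hence $L\ge0$ on all odd functions, $\phi(-x)=-\phi(x)$. We now use convexity in the density, as in Ref. [10]:

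$$\mathcal E[\phi]-\mathcal E[\psi]=\langle\phi,L\phi\rangle+\tfrac12\int(|\phi|^2-|\psi|^2)^2 .$$

It shows that $\psi$ is the odd state of least energy. Equation (11) below implies $u,v\ne0$. Therefore $\psi$ has a single zero, of winding number one, and the only odd minimizers are $e^{i\gamma}(u\pm iv)$.

Small perturbations obey $\partial_tw=-iHw$, where

$$Hw=Lw+2(\psi\cdot w)\psi,\qquad H[w]=\langle w,Lw\rangle+2\int(\psi\cdot w)^2 . \tag{4}$$

This flow preserves $H[w]$ and the symplectic form $\sigma(w,w')=\int\mathrm{Im}\,\bar ww'$. We call the vortex linearly stable if every solution stays bounded in $\Sigma$ modulo the phase mode $i\psi$. We call it nonlinearly stable if solutions of (1) starting sufficiently close to the circle $\{e^{i\gamma}\psi\}$ in $\Sigma$ remain close to it for all times.

On odd perturbations $H\ge0$, with kernel spanned by $i\psi$. Only even perturbations, which include the displacements of the vortex, remain to be studied. We first describe the stationary states. We then prove that $H$ is positive apart from two displacement modes, and finally compute the energies of these two modes.

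Let $G>0$ be the vortex-free ground state at the same $\mu$. The comparison principle gives $|\psi|\le G\le R$. On a unit disc centred at $x_0$, a subsolution is the first Dirichlet eigenfunction with maximum $[\inf(\mu-V)-\lambda_1]_+^{1/2}$, where $\lambda_1$ is its eigenvalue. A supersolution is $[\sup(\mu-V)]_+^{1/2}+3/(1-|x-x_0|^2)$. Hence

$$|G^2-(\mu-r^2)_+|\lesssim R . \tag{5}$$

Put $p=\nabla\ln G$ and $\mathcal M=-\Delta-2p\cdot\nabla+2G^2$. Differentiating $\mathrm{div}\,p+|p|^2=V-\mu+G^2$ gives

$$\mathcal Mp_j=-\partial_jV,\qquad \mathcal M\partial_kp_j=-\partial_k\partial_jV-4G^2p_kp_j+2\nabla p_k\cdot\nabla p_j .$$

For $r<3R/4$ we have $G^2\ge\mu/3$, and interior estimates on the scale $1/R$ give $|p|\lesssim R$. Barriers $e^{\pm cRx_k}$ then show that a solution of $\mathcal Mh=g$ satisfies $|h|\lesssim\sup|g|/\mu$ and $|\nabla h|\lesssim\sup|g|/R$ in any proportionally smaller disc, up to exponentially small boundary terms. Applied to the first equation, this gives $|p|\lesssim1/R$ and $|\nabla p|\lesssim1$. The right side of the second equation is therefore $O(\Lambda_j)$, so $|\nabla p_j|\lesssim\Lambda_j/\mu$ and $|\nabla^2p_j|\lesssim\Lambda_j/R$. Since $p(0)=0$, we obtain for $r\le R/2$

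$$|p_j|\lesssim\min\Big(\frac1R,\frac{\Lambda_jr}{\mu}\Big),\qquad|\nabla p_j|\lesssim\frac{\Lambda_j}\mu,\qquad\partial_jG^2=-\partial_jV+O\Big(\frac{\Lambda_j}R\Big). \tag{6}$$

At the edge we use $Y=2-x\cdot p$. By (2) and (5),

$$\mathcal MY=6G^2+2(V-\mu)+x\cdot\nabla V\ge\tfrac12(\mu+r^2),\qquad|\mathcal M\partial_\theta\ln G|=|\partial_\theta V|\le o(1)(\mu+r^2).$$

The Schrödinger operator $G\mathcal MG^{-1}$ is positive, and $G$ and its derivatives decay rapidly. Comparison in the whole plane thus gives $Y\ge0$ and $|\partial_\theta\ln G|\le o(1)Y$.

Moreover $\mathcal M(Y-3)\ge\mu$ for $r\ge0.9R$. Let $h(r)$ decrease smoothly from $3$ at $0.9R$ to $0$ at $0.95R$. Wherever $Y-3+h<0$ we have $|x\cdot p|\le2$, so $\mathcal Mh\ge-C/\mu$. The maximum principle shows that this set is empty. Therefore

$$Y\ge3,\qquad|\partial_\theta\ln G|\le o(1)Y\qquad(r\ge0.95R). \tag{7}$$

In particular $rG$ decreases along rays in this region.

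We next describe the vortex, writing $\psi=G\zeta$ as in Ref. [11]. The function $\zeta$ minimizes

$$J[\zeta]=\int G^2|\nabla\zeta|^2+\tfrac12G^4(1-|\zeta|^2)^2$$

among odd functions, and it satisfies

$$-\Delta\zeta-2p\cdot\nabla\zeta=G^2(1-|\zeta|^2)\zeta,\qquad|\zeta|\le1 . \tag{8}$$

Let $\Psi=F(s)e^{i\theta}$ be the standard vortex solution of $\Delta\Psi+(1-|\Psi|^2)\Psi=0$. Both $1-F^2$ and $sF'/F$ are positive and $O((1+s^2)^{-1})$ [12]. Put $f(r)=F(Rr)$.

On the disc $r<(1-\delta)R$, with $\delta$ fixed, let $J_a$ denote $J$ with $G^2$ replaced by $a=\mu-r^2$. By (5) and (7), $J[fe^{i\theta}]=O(\mu\ln\mu)$, and the exterior of the disc contributes $O(\delta^2\mu+R)$ to it. Minimality and (5) give $J_a[\zeta]-J_a[fe^{i\theta}]\le(C\delta^2+o(1))\mu$. After integration by parts this difference equals

$$\int af^2\Big|\partial_r\frac\zeta f\Big|^2+a\frac{|\partial_\theta\zeta|^2-|\zeta|^2}{r^2}+\frac{a^2}2(|\zeta|^2-f^2)^2+\Big[ar^2(1-f^2)+\frac{2rf'}f\Big](|\zeta|^2-f^2),$$

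plus a boundary term $O(1/\mu)$. The square bracket is bounded, so the last term is absorbed by the third with error $o(1)$. The second term is nonnegative on each circle because $\zeta$ is odd. As $\delta$ is arbitrary, on every such disc

$$\int f^2\Big|\partial_r\frac\zeta f\Big|^2+\frac{|\partial_\theta\zeta|^2-|\zeta|^2}{r^2}+\mu(|\zeta|^2-f^2)^2=o(1). \tag{9}$$

Consequently any rescaled limit of $\zeta/f$ is independent of $r$, has unit modulus, and contains only first angular harmonics. The parities and signs of $u,v$ force it to be $e^{i\theta}$. In the core, elliptic regularity gives

$$\zeta(\cdot/R)\to\Psi\quad\text{in }C^2_{loc}. \tag{10}$$

On rescaled annuli of radius much larger than $1/R$, the convergence to $e^{i\theta}$ is strong in $H^1$. Along a subsequence it is then uniform on almost every circle and ray. By (8), $\mathrm{Re}\,\zeta$ and $\mathrm{Im}\,\zeta$ obey the minimum principle in the first quadrant. Applying it in the cells of a fine polar grid gives $\mathrm{Re}\,\zeta\ge\cos\theta-o(1)$ and $\mathrm{Im}\,\zeta\ge\sin\theta-o(1)$. Since $|\zeta|\le1$, for any $\eta,\delta>0$ there is an $M$ such that, for small $\varepsilon$,

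$$|\zeta-e^{i\theta}|\le\eta\qquad\text{for }M/R\le r\le(1-\delta)R . \tag{11}$$

To cross the edge, take $h=\cos\theta-0.05-\ln(r/0.95R)$. By (7),

$$r^2(\Delta+2p\cdot\nabla)h\ge-1-o(1)Y+2(Y-2)>0 .$$

Hence $\mathrm{Re}\,\zeta\ge h$ in the half-annulus $x_1>0$, $0.95R<r<3R$. The same argument applies to $v$. For $M/R\le r\le1.1R$ we conclude that

$$|u|\ge G/2\ \text{ if }|x_1|\ge|x_2|,\qquad|v|\ge G/2\ \text{ if }|x_2|\ge|x_1| . \tag{12}$$

We also need derivative bounds on the annuli $A_t=\{t<r<2t\}$, $1/R\le t\le R/8$:

$$\int_{A_t}|\nabla\zeta|^2+t^2\Big(|\nabla^2\zeta|^2+\mu^2(1-|\zeta|^2)^2+\mu\big|\nabla|\zeta|^2\big|^2\Big)\lesssim1 . \tag{13}$$

The first term is bounded by (9). For $t\lesssim1/R$ the whole estimate follows from (10), which also gives it on the disc $r<1/R$ with $t=1/R$.

For larger $t$ we use a small-oscillation argument of the type in Ref. [13]. Put $b=G^2/\mu$, $e^2=1/(\mu t^2)$ and $m=(1-|\zeta|^2)/e^2$, and rescale the annulus to unit size. Then

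$$-\mathrm{div}(b\nabla\zeta)=b^2m\zeta,\qquad e^2\,\mathrm{div}(b\nabla m)=2b^2m|\zeta|^2-2b|\nabla\zeta|^2,$$

and $e^2\int m^2\lesssim1$ by (9). Take a cutoff $\chi$ supported in a slightly larger annulus. Multiplying the second equation by $\chi^4m$ and applying the $H^2$ estimate to the first gives

$$\int\chi^4\big(|\nabla^2\zeta|^2+m^2+e^2|\nabla m|^2\big)\lesssim1+\int\chi^4|\nabla\zeta|^4\lesssim1+\eta^2\int\chi^4|\nabla^2\zeta|^2 .$$

The last step is the Gagliardo-Nirenberg inequality for $\zeta-e^{i\theta}$, together with (11). Choosing $\eta$ small proves (13).

We can now prove positivity of $H$ away from the core. For $w$ vanishing near the origin, localize with the pair $\cos\theta,\sin\theta$ and use $Lu=Lv=0$. This gives the exact identity

$$D[w]:=\langle w,Lw\rangle+\int\frac{|w|^2}{r^2}=\int u^2\Big|\nabla\frac{w\cos\theta}u\Big|^2+v^2\Big|\nabla\frac{w\sin\theta}v\Big|^2 . \tag{14}$$

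It replaces the angular-momentum decomposition, which the lattice destroys. Write $N_0=\int|w|^2/r^2$ and $P=\int(\psi\cdot w)^2$, so that $H=D+2P-N_0$.

Integrate the two quotients in (14) outwards along rays in their respective sectors (12), averaging the starting radius over $[0.95R,0.96R]$. Since $G$ decreases along these rays,

$$\int|w(r,\theta)|^2d\theta\lesssim D+N_0\qquad(0.96R\le r\le1.1R).$$

Let $\chi$ rise from $0$ at $(1+\delta)R$ to $1$ at $(1+2\delta)R$. Because $V-\mu\ge2\delta\mu$ on its support,

$$2\delta\mu\int|\chi w|^2\le D[\chi w]\le2D+2\int|\nabla\chi|^2|w|^2\lesssim(D+N_0)/\delta .$$

Together these bounds give, uniformly for $1/R\le\delta\le0.04$,

$$\int_{r>(1-\delta)R}|w|^2\lesssim\delta\mu\,(D+N_0). \tag{15}$$

Inside the cloud we use an inequality on each circle. Let $\xi$ be $\pi$-periodic. If $\zeta=\zeta_1+i\zeta_2$ is uniformly close enough to $e^{i\theta}$ and $K$ is large enough, then

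$$\int\Big(\zeta_1^2\Big|\partial_\theta\frac{\xi\cos\theta}{\zeta_1}\Big|^2+\zeta_2^2\Big|\partial_\theta\frac{\xi\sin\theta}{\zeta_2}\Big|^2+K(\zeta\cdot\xi)^2\Big)d\theta\ge\frac74\int|\xi|^2d\theta . \tag{16}$$

Otherwise there would be normalized counterexamples with $\zeta\to e^{i\theta}$ and $K\to\infty$. Near each angle one of the two quotients is bounded in $H^1$, so a subsequence of the $\xi$ converges uniformly. The limit satisfies $\int|\xi|^2=1$, $\int|\xi'|^2\le7/4$ and $\xi=iqe^{i\theta}$, where $q$ is real and $q(\theta+\pi)=-q(\theta)$. But then $\int|\xi'|^2=\int(q'^2+q^2)\ge2$, a contradiction.

Apply (16) to $\xi=w/G$, with $K$ of order $r^2G^2$. By (5), $G$ is constant on each circle $r\le(1-\delta)R$ up to a factor $1+o(1)$. For even $w$ supported in $r\ge M/R$, equations (11), (15) and (16) give

$$N_0\le\tfrac35(D+P)+C\delta(D+N_0).$$

We fix $\delta$ small, then $M$ large, and then $\varepsilon_0$ small. Then $N_0\le\frac23(D+P)$, and for such $w$

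$$H[w]\ge\tfrac13(D+P)\ge\tfrac12N_0 . \tag{17}$$

To include the core we use the theorem of del Pino, Felmer and Kowalczyk [14]. It concerns the form

$$B[\varphi]=\int|\nabla\varphi|^2-(1-F^2)|\varphi|^2+2(\Psi\cdot\varphi)^2$$

on functions for which all three terms are integrable. It states that $B\ge0$, with equality only on the real span of $\partial_1\Psi,\partial_2\Psi$. Define

$$Z=\Big\{w\in\Sigma\text{ even}:\int_{r<1/R}w=0\Big\},\qquad N[w]=\int\frac{|w|^2}{\varrho^2},\qquad\varrho^2=r^2+\frac1\mu .$$

We claim that $H\gtrsim N$ on $Z$. If not, there is a sequence with $\varepsilon\to0$, $N[w]=1$ and $H[w]\le o(1)$. Work in the variable $X=Rx$. For $T\ge M$, take a logarithmic partition $\chi^2+\tilde\chi^2=1$ with $\chi=1$ for $|X|<T$ and $\chi=0$ for $|X|>T^2$. Localization and (17) give

$$H[\chi w]+\tfrac12N[\tilde\chi w]\le o(1)+C/\ln^2T .$$

Thus $w$ is bounded in $H^1_{loc}$, and a subsequence has a weak limit $\varphi$. If $\varphi=0$, the left side has lower limit at least $1/2$, which is impossible for large $T$. Hence $\varphi\ne0$.

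By (10), $B[\chi\varphi]\le C/\ln^2T$. Since $\int|\varphi|^2/(1+|X|^2)\le1$, letting $T\to\infty$ shows that $\varphi$ is admissible and $B[\varphi]\le0$. So $\varphi$ is a translation mode. However, $\partial_1\Psi$ and $\partial_2\Psi$ have integrals $\pi F(1)$ and $i\pi F(1)$ over the unit disc, while $\varphi$ has integral zero. This contradiction proves the claim.

Using the same partition with $T=M$, and then (17) and (15) with $\delta=R^{-1/2}$, we obtain for all $z\in Z$

$$N[z]+\int(\psi\cdot z)^2+\mu^{-1}\int|z|^2+\mu^{-3/4}\int_{r>R-\sqrt R}|z|^2\lesssim H[z]. \tag{18}$$

Only two real directions are left. Let $\chi_t$ be a smooth radial cutoff of fixed shape, equal to $1$ for $r<t$ and to $0$ for $r>2t$. We describe the displacements of the vortex by

$$w_j=\chi_{t_j}G\,\partial_j\zeta,\qquad t_j=R/(8\sqrt{\Lambda_j}).$$

Assumption (2) implies $t_j\gg1/\kappa$. Differentiating (8) and writing $\chi=\chi_{t_j}$, we find

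$$Hw_j=G\big[\chi S_j-2\nabla\chi\cdot\nabla\partial_j\zeta-(\Delta\chi+2p\cdot\nabla\chi)\partial_j\zeta\big],$$

$$S_j=2\nabla p_j\cdot\nabla\zeta+\partial_jG^2\,(1-|\zeta|^2)\zeta .$$

By (6) and (13), the term $S_j$ contributes $O(\Lambda_j^2t^2/\mu)$ to $\int_{A_t}\varrho^2|Hw_j|^2$. The cutoff terms contribute $O(\mu/t_j^2)$. Summing over dyadic $t\le t_j$ gives

$$\int\varrho^2|Hw_j|^2\lesssim\Lambda_j . \tag{19}$$

The energy of a displacement is

$$H[w_j]=\int\chi^2G^2\,\partial_j\zeta\cdot S_j+\int G^2|\nabla\chi|^2|\partial_j\zeta|^2 ,$$

and the last integral is $O(\Lambda_j)$. The second part of $S_j$ contributes

$$\tfrac14\int\partial_j(\chi^2G^2\partial_jG^2)(1-|\zeta|^2)^2=O(\Lambda_j).$$

In the first part we insert $2G^2\partial_kp_j=\partial_k\partial_jG^2-4G^2p_kp_j$. The last term is $O(\Lambda_jr/R)$ and contributes $O(\Lambda_j)$. The error $O(\Lambda_j/R)$ in the formula (6) for $\partial_jG^2$ also contributes $O(\Lambda_j)$ after one integration by parts, because $\int_{A_t}|\nabla\zeta||\nabla^2\zeta|\lesssim1/t$. Therefore

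$$H[w_j]=-\int\chi^2\big(2-2\kappa^2V_j\cos2\kappa x_j\big)|\partial_j\zeta|^2+O(\Lambda_j). \tag{20}$$

For $1/R\le t\le R/8$, equations (9) and (10) give $\int\chi_t^2|\nabla\zeta|^2=2\pi\ln(Rt)+O(1)$. Multiplying (8) by $\chi_t^2(x_1\partial_1-x_2\partial_2)\zeta$ and integrating by parts gives, by (6) and (13), $\int\chi_t^2(|\partial_1\zeta|^2-|\partial_2\zeta|^2)=O(1)$. Hence

$$\int\chi_t^2|\partial_j\zeta|^2=\pi\ln(Rt)+O(1). \tag{21}$$

In the lattice term of (20) we split $\chi^2$ into $\chi_{1/\kappa}^2$ and a remainder. In the first piece the cosine may be replaced by $1$, with error $O(1)$ in the integral. In the remainder, integration by parts in $x_j$ bounds the integral by the dyadic sum $C\kappa^{-1}\sum_{t\ge1/\kappa}t^{-1}=O(1)$. So the trap acts on the flow out to $t_j$, whereas the lattice acts only within one period:

$$H[w_j]=2\pi(\kappa^2V_j\ell-\ln\mu)+O(\Lambda_j).$$

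By (10), the even functions are the direct sum of $Z$ and the span of $w_1,w_2$. Choose $z_j\in Z$ so that $e_j=w_j-z_j$ is $H$-orthogonal to $Z$. Equations (18) and (19) give $H[z_j]\lesssim\Lambda_j$. The symmetry $\mathcal Sw(x_1,x_2)=\bar w(x_1,-x_2)$ fixes $e_1$ and reverses $e_2$, so these two are also $H$-orthogonal. We arrive at the exact decomposition

$$H[a_1e_1+a_2e_2+z]=E_1a_1^2+E_2a_2^2+H[z],\qquad E_j=2\pi\ln\mu\,\Big(\frac{V_j}{V_c}-1\Big)+O(\Lambda_j). \tag{22}$$

Since $\Lambda_j=1+(V_j/V_c)\ln\mu/\ell$, there is an absolute constant $C_0$ with the following property. Whenever $|V_j/V_c-1|\ge C_0/\ell$, the number $E_j$ has the sign of $V_j-V_c$ and $|E_j|\ge\Lambda_j$. We take $\varepsilon_0$ small enough that $C_0/\ell<1$.

It remains to bound the dynamical coupling of the displacements to the other modes. We use

$$|\psi|\,|\mathrm{Im}\,\bar ww'|\le|\psi\cdot w|\,|w'|+|\psi\cdot w'|\,|w|$$

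on $M/R<r<R-\sqrt R$, where $|\psi|\ge G/2\ge1$, and the Cauchy-Schwarz inequality elsewhere. Equation (13) gives $\int|w_j|^2+\varrho^2(\psi\cdot w_j)^2\lesssim\mu\ln\mu$. With (18) it follows that $|\sigma(w_j,z)|\lesssim(H[z]\ln\mu)^{1/2}$ and

$$|\sigma(z,z')|\lesssim\mu^{3/4}\sqrt{H[z]H[z']},\qquad|\sigma(e_j,z)|\lesssim\mu^{3/4}\sqrt{\Lambda_jH[z]} . \tag{23}$$

By (10), the disc $r<T/R$ contributes $\pi\mu(F(T)^2+o(1))$ to $\sigma(w_1,w_2)$. Outside it the Jacobian of $\zeta$ is $O(|\nabla|\zeta|^2|\,|\nabla\zeta|)$, which contributes $O(\mu/T)$ by (13). Thus

$$\sigma(e_1,e_2)=\pi\mu\,(1+o(1))\qquad\text{if }\kappa^2V_0\le\mu^{1/5}. \tag{24}$$

This range includes all $V_0\le2V_c$.

Suppose that $\kappa^2V_0\le\mu^{1/5}$ and $|E_j|\ge\Lambda_j$. Give the even functions the Hilbert norm obtained by replacing $E_j$ with $|E_j|$ in (22). The operator $\mathcal T=(-iH)^{-1}$ satisfies $\langle H\mathcal Tw,w'\rangle=\sigma(w,w')$. By (23), it differs by $O(\mu^{3/4})$ from a normal operator supported on the plane of $e_1,e_2$. The two nonzero eigenvalues of that operator have square $-\sigma(e_1,e_2)^2/E_1E_2$, and their modulus is at least $c\mu^{4/5}/\ln\mu\gg\mu^{3/4}$. Perturbation of the spectral projection therefore gives an invariant plane $\Pi$ at distance $o(1)$ from the plane of $e_1,e_2$. It carries the vortex mode, whose frequency obeys

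$$\omega^2=\frac{E_1E_2}{\pi^2\mu^2}\,(1+o(1)). \tag{25}$$

Consider first the 1-D lattice, for which $E_2<0$ at every depth. Below the critical depth $E_1<0$ as well, so $H$ is negative definite on $\Pi$. By (22) it is then positive definite on the $H$-orthogonal complement of $\Pi$ among even functions. Both subspaces are invariant and $H$ is conserved on each, so every even solution is bounded.

Above the critical depth $E_1>0>E_2$, and here we do not need the restriction in (24). Write $w=\alpha+i\beta$ with $\alpha,\beta$ fixed by $\mathcal S$. The linearized equation becomes

$$\dot\alpha=H_-\beta,\qquad\dot\beta=-H_+\alpha .$$

By (22), $H_+>0$, while $H_-$ is invertible with exactly one negative direction. The compact self-adjoint operator $H_+^{-1/2}H_-^{-1}H_+^{-1/2}$ thus has exactly one negative eigenvalue $-\lambda^{-2}$. This gives a growing mode $e^{\lambda t}w_\lambda$ and a decaying partner. On their $H$-orthogonal complement $H$ is positive, so the linear flow is $O(e^{\lambda t})$ for $t\ge0$.

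The same growth bound holds in the domain of $H$, by commuting the flow with its generator and interpolating. That domain is an algebra. A contraction argument in Duhamel's formula therefore gives a solution of (1) of the form

$$\psi+e^{\lambda t}w_\lambda+O(e^{2\lambda t}),\qquad t\to-\infty .$$

It comes arbitrarily close to $\psi$ at early times and develops a nonzero even part, whereas every $e^{i\gamma}\psi$ is odd. We have proved the following.

*Under (2), the vortex in the 1-D lattice is linearly stable for $0\le V_0\le(1-C_0/\ell)V_c$. For $V_0\ge(1+C_0/\ell)V_c$ it has exactly one exponentially growing mode and is nonlinearly unstable.*

In the 2-D lattice, uniqueness of the vortex implies that it is fixed by the quarter turn $\mathcal Rw(x_1,x_2)=-iw(-x_2,x_1)$. Then $\mathcal Re_2=e_1$, $\mathcal Re_1=-e_2$ and $E_1=E_2$. Above the critical depth, $H$ is therefore nonnegative on all of $\Sigma$, with kernel spanned by $i\psi$. Its spectrum is discrete, and $\mathcal E[\psi+w]=\mathcal E[\psi]+H[w]+O(\|w\|_\Sigma^3)$ at fixed parameters. Hence near the vortex

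$$\mathcal E[\phi]-\mathcal E[\psi]\ge c\,\inf_\gamma\|\phi-e^{i\gamma}\psi\|_\Sigma^2$$

for some $c>0$. Conservation of $\mathcal E$ gives nonlinear stability.

For $V_0\le2V_c$, including the depths at which $E_1$ changes sign, we use a second conserved form of the linear flow, $\sigma(\mathcal Rw,w)$. Here $\Lambda_j,|E_j|\lesssim\ln\mu$, so (22)–(24) give

$$H[w]+\mu^{-7/8}\sigma(\mathcal Rw,w)\ge\mu^{1/8}(a_1^2+a_2^2)+\tfrac12H[z].$$

This conserved form is positive definite, so every even solution is bounded. We have proved the following.

*Under (2), the vortex in the 2-D lattice is linearly stable at every depth. For $V_0\le(1-C_0/\ell)V_c$ it has exactly two directions of negative energy. For $V_0\ge(1+C_0/\ell)V_c$ it is a strict local minimum of the energy up to a phase, and it is nonlinearly stable.*

Equation (25) allows the two lattices to be compared directly. Suppose that $V_0/V_c$ stays away from $1$ and $\kappa^2V_0\le\mu^{1/5}$. In physical units, with relative error $o(1)$,

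$$\omega_{1D}^2=\omega_0^2\Big(1-\frac{V_0}{V_c}\Big),\qquad\omega_{2D}^2=\omega_0^2\Big(1-\frac{V_0}{V_c}\Big)^2,\qquad\omega_0=\frac{\hbar\omega_\perp^2}{2\mu_{2D}}\ln\frac{2\mu_{2D}}{\hbar\omega_\perp}. \tag{26}$$

At $V_0=0$ both reduce to the familiar precession frequency of a two-dimensional cloud. The curvature of $V$ at the origin changes sign at $\kappa^2V_0=1$, whereas $\kappa^2V_c=2+2\ln\kappa/\ell$. A criterion based on local curvature thus underestimates the critical depth, asymptotically by a factor of at least two. For short periods $V_c$ falls as the interaction increases, which is the trend found in Ref. [1]. In the present regime, however, no lattice is needed for linear stability, and it is the 1-D lattice that destabilizes the vortex.

In summary, we have located the depth at which an optical lattice changes the stability of a trapped vortex, taking all modes into account. Beyond it a 1-D lattice makes the central vortex unstable, while a 2-D lattice holds it for all times. The constants $\varepsilon_0$ and $C_0$ have not been computed, and for the 1-D lattice the window $|V_0/V_c-1|<C_0/\ell$ is not resolved. Fragmented clouds, small clouds and periods shorter than the healing length lie outside (2), as does the numerical example of Ref. [1].
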